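\documentclass[journal,10pt,onecolumn,letterpaper]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{cite,amsmath,amssymb,amsthm,mathtools}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lat}{\mathbb{L}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\one}[1]{\boldsymbol{1}_{\{#1\}}}
\newcommand{\cut}[1]{\langle #1\rangle_{\varepsilon}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\oo}{\mathrm{o}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\Ha}{H_{\alpha}^{\varepsilon}}
\newcommand{\Hc}{\check{H}_{\alpha}^{\varepsilon}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Exact Asymptotics of Smooth R\'enyi Entropies\\ with Side-Information}
\author{Claude}
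\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For stationary memoryless sources on countable alphabets, we expand Kuzuoka's smooth conditional R\'enyi entropy and Sakai and Tan's conditional smooth R\'enyi entropy up to a remainder that tends to zero.
Sakai and Tan found the first-order terms for orders $0<\alpha<1$, and asked for the second- and third-order terms and for the case $\alpha>1$.
We obtain these terms and also the fourth-order term, for every $\alpha\in(0,1)\cup(1,\infty]$ and for both lattice and non-lattice sources.
For Kuzuoka's entropy, the only integrability hypothesis is a finite third moment of the information density, and we prove that it cannot be dropped.
Without side-information, the result identifies the $\OO(1)$ term in Sakai and Tan's third-order expansion.
The main tool is a one-shot formula that solves the smoothing problem by thresholding a single random variable.
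As applications, we find the optimal guessing moments up to a factor $1+\oo(1)$, and the third-order asymptotics of Campbell's source coding problem, under the average and maximum error criteria.
\end{abstract}

\section{Introduction}

The R\'enyi entropy of order $\alpha=1/(1+\rho)$ governs the exponential moments of codeword lengths \cite{campbell} and the $\rho$-th moment of the number of guesses \cite{arikan}.
When an error probability $\varepsilon$ is tolerated, its place is taken by the smooth R\'enyi entropy $\Ha(X)$ of Renner and Wolf \cite{renner-wolf}, for which Koga \cite{koga} gave an explicit formula.
With side-information $Y$ there are two relevant quantities.
Kuzuoka's entropy $\Ha(X\mid Y)$ \cite{kuzuoka} corresponds to an error probability averaged over $Y$, and Sakai and Tan's entropy $\Hc(X\mid Y)$ \cite{sakai-tan} to an error constraint for each value of $Y$.

For independent and identically distributed (i.i.d.) sources and $0<\alpha<1$, Sakai and Tan \cite[Theorems~1--3]{sakai-tan} proved, under moment and non-degeneracy conditions, that%
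\footnote{A journal version appeared as \cite{sakai-tan-journal}. Statement numbers and comparisons in this paper refer to the preprint of March 2020.}
\begin{align}
\Ha(X^n)&=nH(X)-\sqrt{nV(X)}\,\Phi^{-1}(\varepsilon)-\frac{\log n}{2(1-\alpha)}+\OO(1),\label{eq:ST}\\
\Ha(X^n\mid Y^n)&=nH(X\mid Y)+\OO(\sqrt n),\qquad
\Hc(X^n\mid Y^n)=nH^{(\alpha)}(X\mid Y)+\OO(\sqrt n).\label{eq:ST2}
\end{align}
The notation is defined in Section~\ref{sect:main}.
In \cite[Section~IV]{sakai-tan} they posed the problems of finding the $\sqrt n$ and $\log n$ terms in \eqref{eq:ST2} and of treating $\alpha>1$.

\subsection{Main Contributions}

We solve both problems and go one order further.
Let $z=-\Phi^{-1}(\varepsilon)$ if $\alpha<1$ and $z=\Phi^{-1}(\varepsilon)$ if $\alpha>1$.
If at least one conditional distribution $P_{X|Y=y}$ is not uniform on its support, then, under moment conditions that hold for all finite alphabets,
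\begin{align}
\Ha(X^n\mid Y^n)&=nH(X\mid Y)+z\sqrt{nU}-\frac{\log n}{2(1-\alpha)}+C_n+\oo(1),\label{eq:intro1}\\
\Hc(X^n\mid Y^n)&=nH^{(\alpha)}(X\mid Y)+z\sqrt{nV^*}-\frac{\log n}{2(1-\alpha)}+\check C_n+\oo(1)\label{eq:intro2}
\end{align}
for all $\alpha\in(0,1)\cup(1,\infty]$; see Theorems~\ref{th:avg} and~\ref{th:max}.
Here $U$ is the variance of the conditional information density, and $V^*$ is its conditional variance averaged over an $\alpha$-dependent tilting of $P_Y$.
The terms $C_n$ and $\check C_n$ are explicit.
They are constants for non-lattice sources, and in general they are values of continuous periodic functions.
If all $P_{X|Y=y}$ are uniform but $U>0$, as for an erasure source, the coefficient of $\log n$ in \eqref{eq:intro1} changes to $-\alpha/(2(1-\alpha))$.

The moment conditions cannot be dropped.
Among sources with $0<U<\infty$, the first three terms of the expansion of $\Ha(X^n\mid Y^n)$ leave a bounded remainder for every $\varepsilon$ \emph{if and only if} the information density has a finite third moment.
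The one further tail condition needed for \eqref{eq:intro2} is weaker than the condition used in \cite{sakai-tan}, and for $\alpha<1$ it is necessary within a natural family of sources (Example~\ref{ex:sharp}).

The difficulty in \eqref{eq:intro1} is that the error probability must be allocated optimally among the sequences $y^n$.
Kuzuoka's formula \cite[Theorem~1]{kuzuoka} leaves this allocation as an infimum.
Theorem~\ref{th:oneshot} evaluates it by means of a random variable that we call the soft rank, exactly for $\alpha>1$ and up to a negligible error for $\alpha<1$.

\subsection{Other Related Works}

\subsubsection{Constant-Order Expansions}
Strassen \cite{strassen} expanded the optimal size of a fixed-length source code up to the constant order.
Hayashi \cite{hayashi} derived constant-order expansions of bounds for several tasks, including an expansion of a smooth min-entropy relative to a \emph{fixed} marginal of the side-information.
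For non-lattice sources without side-information, our constant agrees with Hayashi's at $\alpha=\infty$ and tends to Strassen's as $\alpha\to0$.
Combining an Edgeworth expansion with a local estimate is their method, and we follow it.

\subsubsection{Side-Information}
Gavalakis and Kontoyiannis \cite{gavalakis} obtained third-order expansions, with bounded remainders, for compression with side-information under an excess-length constraint.
They write the rank of a sequence as a conditional expectation, and we treat the soft rank in the same way.
Second-order results for other smooth conditional entropies and for randomness extraction are given by Tomamichel and Hayashi \cite{tomamichel-hayashi} and by Berta, Cheng, and Tomamichel \cite{berta}.
Saito and Joudeh \cite{saito-joudeh} apply Kuzuoka's entropy to soft guessing.

\subsection{Paper Organization}
Section~\ref{sect:main} contains the one-shot formula and the two expansions.
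Section~\ref{sect:appl} treats source coding and guessing, and Section~\ref{sect:concl} lists what remains open.
The one-shot formula and the lemmas are proved in the appendices.

\section{Asymptotics of Smooth R\'enyi Entropies}\label{sect:main}

\subsection{Definitions and a One-Shot Formula}

Logarithms are natural.
The pair $(X,Y)$ takes values in a countable set $\mathcal X\times\mathcal Y$, with $P_Y(y)>0$ for all $y$, and $(X^n,Y^n)$ consists of $n$ i.i.d.\ copies of it.
Fix $0<\varepsilon<1$ and $\alpha\in(0,1)\cup(1,\infty]$, and put $\rho=1/\alpha-1$.
Thus $1/(1-\alpha)=1+1/\rho$, which is read as $0$ for $\alpha=\infty$.
With $\varphi$ and $\Phi$ the standard Gaussian density and distribution function, set
\begin{equation}
(\beta,b_\alpha)\coloneqq\begin{cases}(1-\varepsilon,\ 1/(1-\alpha))&\text{if }\alpha<1,\\ (\varepsilon,\ 1/|\rho|)&\text{if }\alpha>1,\end{cases}
\qquad z\coloneqq\Phi^{-1}(\beta).
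\end{equation}
Let $\mathcal B^\varepsilon(P)$ be the set of functions $Q$ with $0\le Q\le P$ and total mass at least $1-\varepsilon$, and let $\|Q\|_\alpha=(\sum_xQ(x)^\alpha)^{1/\alpha}$ and $\|Q\|_\infty=\max_xQ(x)$.
The entropies of \cite{kuzuoka} and \cite{sakai-tan} are
\begin{align}
\Ha(X\mid Y)&\coloneqq\frac1\rho\log\inf_{Q\in\mathcal B^\varepsilon(P_{X,Y})}\sum_y\|Q(\cdot,y)\|_\alpha,\\
\Hc(X\mid Y)&\coloneqq\frac1\rho\log\sum_yP_Y(y)\inf_{Q\in\mathcal B^\varepsilon(P_{X|Y=y})}\|Q\|_\alpha .
\end{align}
For constant $Y$, both equal the unconditional entropy $\Ha(X)=\Ha(P_X)$.

For a nondecreasing function $F$, write $F^{-1}(s)=\inf\{t\mid F(t)\ge s\}$.
The $s$-quantile of a random variable (r.v.) $W$ with distribution function $F_W$ is $F_W^{-1}(s)$.
For $W\ge0$ we use the cutoff expectation of Kostina, Polyanskiy, and Verd\'u \cite{kpv},
\begin{equation}\label{eq:cut}
\E\cut W\coloneqq\int_0^{1-\varepsilon}F_W^{-1}(s)\,\mathrm ds=\min\{\E[W\phi]\mid 0\le\phi\le1,\ \E\phi\ge1-\varepsilon\}.
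\end{equation}
The minimum is attained by any \emph{threshold rule} of mean $1-\varepsilon$, that is, by any such r.v.\ $\phi$ that equals $1$ when $W$ is below some level and $0$ when $W$ is above it.

Let $\Theta$ be uniform on $(0,1)$ and independent of the source.
For $\nu\in[0,1)\cup(1,\infty]$, define the \emph{soft rank} of order $\nu$ by
\begin{equation}
K_\nu\coloneqq\sum_xw_\nu\!\left(\frac{P_{X|Y}(x\mid Y)}{P_{X|Y}(X\mid Y)},\Theta\right),\qquad
w_\nu(r,\theta)\coloneqq\begin{cases}r^\nu\one{r>1}+\theta\one{r=1}&\text{if }0\le\nu<1,\\ \min\{1,r/\theta\}^\nu&\text{if }1<\nu<\infty,\\ \one{r\ge\theta}&\text{if }\nu=\infty.\end{cases}
\end{equation}
Then $0<K_0\le K_\nu<\infty$, and $\lceil K_0\rceil$ is the position of $X$ in order of decreasing conditional probability, with ties broken at random.
For $0<\nu<1$, the soft rank is a truncated and randomized form of the sum that Ar{\i}kan \cite{arikan} used to bound this position.

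\begin{theorem}[one-shot formula]\label{th:oneshot}
If $1<\alpha\le\infty$, then
\begin{equation}
\Ha(X\mid Y)=\frac1\rho\log\E\cut{K_\alpha^\rho}.
\end{equation}
If $0<\alpha<1$ and $\kappa$ is the $(1-\varepsilon)$-quantile of $K_\alpha$, then
\begin{equation}\label{eq:oneshot}
0\le\Ha(X\mid Y)-\frac1\rho\log\frac{\E\cut{K_\alpha^\rho}}{\alpha}\le\frac1{1-\alpha}\log\Big(1+\frac1\kappa\Big).
\end{equation}
\end{theorem}

\begin{IEEEproof}[Proof of Theorem~\ref{th:oneshot}]
See Appendix~\ref{app:oneshot}.
\end{IEEEproof}

\subsection{Smooth Conditional R\'enyi Entropy}

Let $\iota=-\log P_{X|Y}(X\mid Y)$, $h(y)=\E[\iota\mid Y=y]$, and $Z=\iota-h(Y)$.
Define
\begin{equation}
H=H(X\mid Y)\coloneqq\E\iota,\qquad U\coloneqq\Var\iota,\qquad V\coloneqq\E Z^2\le U,\qquad S\coloneqq\E(\iota-H)^3 .
\end{equation}
We have $V=0$ exactly when every $P_{X|Y=y}$ is uniform on its support.
For constant $Y$, $U=V$ is the varentropy $V(X)$ in \eqref{eq:ST}.
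The information density and the soft rank of $(X^n,Y^n)$ are denoted by $\iota_n$ and $K_{\nu,n}$.

The fourth-order term depends on lattice structure.
For $\ell>0$, let $\Lat_\ell=\ell\mathbb Z$ and let $\m_\ell$ give mass $\ell$ to each of its points.
Let $\Lat_0=\R$ and let $\m_0$ be Lebesgue measure.
A nonconstant discrete r.v.\ has \emph{span} $\ell\ge0$ if the differences of its possible values generate $\Lat_\ell$ as a closed subgroup of $\R$.
When $U>0$, let $\ell$ be the span of $\iota$, and fix a possible value $a$ of $\iota$.
When $V>0$, define the \emph{conditional span} $d$ in the same way, using only differences of values that occur with a common $y$.
Note that $d=0$ implies $\ell=0$; this is what we call the non-lattice case.
Put
\begin{equation}\label{eq:R}
R_\nu(\theta)\coloneqq\int e^uw_\nu(e^{-u},\theta)\,\m_d(\mathrm du).
\end{equation}
For $\nu<1$, this equals $1/(1-\nu)$ if $d=0$ and $d\theta+d/(e^{(1-\nu)d}-1)$ if $d>0$.
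For $\nu>1$, it lies between two positive multiples of $1/\theta$, and equals $b_\nu/\theta$ if $d=0$.
Let $\xi$ be Gaussian with mean $z\sqrt{V/U}$ and variance $1-V/U$, independent of $\Theta$, and define the integrable r.v.
\begin{equation}
D_\nu\coloneqq\begin{cases}\log\big(R_\nu(\Theta)\,\varphi(\xi)/\sqrt V\big)&\text{if }V>0,\\ \log w_\nu(1,\Theta)&\text{if }V=0.\end{cases}
\end{equation}
Finally, for any integrable r.v.\ $D$ and any $\ell\ge0$, define
\begin{equation}\label{eq:Psi}
M(t)\coloneqq\begin{cases}t-\E D&\text{if }\ell=0,\\ \ell\,\E\big\lfloor\frac{t-D}{\ell}\big\rfloor+\frac\ell2&\text{if }\ell>0,\end{cases}
\qquad
\Psi_{D,\ell}(x)\coloneqq\frac1\rho\log\int_0^\infty e^{\rho\,[M^{-1}(x-s/\rho)-x]}\,\mathrm ds .
\end{equation}
We have $M(t+\ell)=M(t)+\ell$ and $|M(t)-t+\E D|\le\ell/2$.
Hence $\Psi_{D,\ell}$ is $\ell$-periodic and
\begin{equation}\label{eq:Psibound}
|\Psi_{D,\ell}(x)-\E D|\le\ell/2 .
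\end{equation}
In particular, $\Psi_{D,0}=\E D$.
The substitution $u=x-s/\rho$ shows that $\Psi_{D,\ell}$ is continuous, and $\Psi_{D+c,\ell}=\Psi_{D,\ell}+c$ for every constant $c$.

\begin{theorem}\label{th:avg}
Suppose that $0<U<\infty$, and let $\bar q_n$ be the $\beta$-quantile of $\iota_n+\ell(\Theta-\frac12)$.
Then $\bar q_n=nH+z\sqrt{nU}+\oo(\sqrt n)$ and
\begin{equation}\label{eq:avg}
\Ha(X^n\mid Y^n)=\bar q_n-\frac12\Big(\one{V>0}+\frac1\rho\Big)\log n+\frac1\rho\log\frac{b_\alpha\varphi(z)}{\sqrt U}+\Psi_{D_\alpha,\ell}(\bar q_n-na)+\oo(1).
\end{equation}
If $\E\iota^3<\infty$, then $\bar q_n$ may be replaced in \eqref{eq:avg} by
\begin{equation}
q_n\coloneqq nH+z\sqrt{nU}+\frac{S}{6U}(z^2-1).
\end{equation}
If $\E\iota^3=\infty$ and $0<z<1$, then
\begin{equation}
\Ha(X^n\mid Y^n)-nH-z\sqrt{nU}+\frac12\Big(\one{V>0}+\frac1\rho\Big)\log n\longrightarrow-\infty .
\end{equation}
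\end{theorem}

\begin{IEEEproof}[Proof of Theorem~\ref{th:avg}]
We use two lemmas.

\begin{lemma}\label{lem:avg}
If $0<U<\infty$, then for every $\nu$ the $\beta$-quantile of $K_{\nu,n}$ tends to infinity, and
\begin{equation}
\frac1\rho\log\E\cut{K_{\nu,n}^\rho}=\bar q_n-\frac{\one{V>0}}2\log n+\frac1\rho\log\frac{\varphi(z)}{|\rho|\sqrt{nU}}+\Psi_{D_\nu,\ell}(\bar q_n-na)+\oo(1).
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:quantile}
Let $0<U<\infty$.
If $\E\iota^3<\infty$, then $\bar q_n-q_n\to0$.
If $\E\iota^3=\infty$ and $0<z<1$, then $\bar q_n-nH-z\sqrt{nU}\to-\infty$.
\end{lemma}

They are proved in Appendices~\ref{app:rank} and~\ref{app:quantile}, respectively.
The first assertion on $\bar q_n$ is the central limit theorem.
Theorem~\ref{th:oneshot} and Lemma~\ref{lem:avg} with $\nu=\alpha$ give \eqref{eq:avg}, because $\kappa\to\infty$ and $\alpha\rho=1-\alpha$ when $\alpha<1$.
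The other assertions follow from Lemma~\ref{lem:quantile}, since $\Psi_{D_\alpha,\ell}$ is bounded and uniformly continuous.
\end{IEEEproof}

When $V>0$, define
\begin{equation}
c_\alpha\coloneqq\frac{\log b_\alpha}{\rho}+\E\log R_\alpha(\Theta),\qquad\text{so that}\qquad c_\alpha=\frac{\log b_\alpha}{1-\alpha}+\one{\alpha>1}\quad\text{if }d=0 .
\end{equation}
Substituting $\Psi_{D_\alpha,0}=\E D_\alpha$ and $\E\xi^2=1+(z^2-1)V/U$ into \eqref{eq:avg} gives a closed form.

\begin{corollary}\label{cor:avg}
If $V>0$, $\E\iota^3<\infty$, and $\ell=0$, then \eqref{eq:intro1} holds with the constant
\begin{equation}\label{eq:C}
C_n=c_\alpha+\frac1{1-\alpha}\log\frac{\varphi(z)}{\sqrt U}+\frac{S+3(U-V)}{6U}(z^2-1)+\frac12\log\frac UV .
\end{equation}
\end{corollary}

\begin{example}[no side-information]
Let $Y$ be constant, $V>0$, $\E\iota^3<\infty$, and $\alpha<1$.
If $d=0$, the $\OO(1)$ term in \eqref{eq:ST} converges to \eqref{eq:C} with $U=V$.
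If $d>0$, the r.v.\ $D=\log R_\alpha(\Theta)$ ranges over an interval of length $(1-\alpha)d<d$, so $M^{-1}(u)=\log R_\alpha(\frac12+u/d)$ for $|u|<d/2$.
The integral in \eqref{eq:Psi} then telescopes, and
\begin{equation}
\Ha(X^n)=q_n+d\Big(\frac12-\theta_n\Big)+\frac1{1-\alpha}\log\left[\frac{\varphi(z)\,d}{\sqrt{nV}}\Big(\theta_n+\frac1{e^{(1-\alpha)d}-1}\Big)\right]+\oo(1),
\end{equation}
where $\theta_n$ is the fractional part of $\frac12+(q_n-na)/d$.
\end{example}

\begin{example}[binary erasure source]
Let $Y$ be a fair bit $X$ erased with probability $0<\delta<1$.
Then $V=0$, $U=\delta(1-\delta)\log^22$, and $\ell=\log2$.
The third-order term is $-(\log n)/(2\rho)$, which exceeds the one in \eqref{eq:ST} by $\frac12\log n$.
\end{example}

\subsection{Conditional Smooth R\'enyi Entropy}

In this subsection, assume that $h(y)<\infty$ for all $y$ and that $\E e^{\rho h(Y)}<\infty$; the latter is automatic for $\alpha>1$.
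Define
\begin{equation}
H^{(\alpha)}(X\mid Y)\coloneqq\frac1\rho\log\E e^{\rho h(Y)},\qquad P^*_Y(y)\coloneqq\frac{P_Y(y)\,e^{\rho h(y)}}{\E e^{\rho h(Y)}} .
\end{equation}
An asterisk on $\Pp$, $\E$, or $\Var$ refers to the i.i.d.\ source with law $P_Y^*P_{X|Y}$.
Let $v(y)=\E[Z^2\mid Y=y]$, $V^*=\E^*Z^2$, and $S^*=\E^*Z^3$.
We shall assume that $V^*>0$ and
\begin{equation}\label{eq:tail}
\E^*e^{\lambda\sqrt{v(Y)}}<\infty\qquad\text{for all }\lambda>0 .
\end{equation}
Both follow from the hypotheses $V>0$ and $\sup_yv(y)<\infty$ of \cite[Theorem~3]{sakai-tan}.

Let $\check\ell$ be the span of $Z$, and fix a possible value $\check a$ of $Z$.
Let $N$ be centered Gaussian with variance $z^2\Var^*(v(Y))/(4V^*)$.
Independently, let $J$ be uniform on the compact group $\Lat_{\check\ell}/d\mathbb Z$ if $d>0$, and let $J=0$ if $d=0$.
Define the continuous $d$-periodic function
\begin{equation}
\check\Psi_\nu(x)\coloneqq\frac1\rho\log\E\exp\Big(\rho N+\rho\,\Psi_{\log R_\nu(\Theta),d}(x+N+J)\Big).
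\end{equation}

\begin{theorem}\label{th:max}
If $V^*>0$ and \eqref{eq:tail} holds, then
\begin{equation}\label{eq:max2}
\Hc(X^n\mid Y^n)=nH^{(\alpha)}(X\mid Y)+z\sqrt{nV^*}+\oo(\sqrt n).
\end{equation}
If also $\E^*|Z|^3<\infty$, then, with $\check q_n\coloneqq z\sqrt{nV^*}+S^*(z^2-1)/(6V^*)$,
\begin{equation}\label{eq:max}
\Hc(X^n\mid Y^n)=nH^{(\alpha)}(X\mid Y)+\check q_n+\frac1{1-\alpha}\log\frac{\varphi(z)}{\sqrt{nV^*}}+\frac{\log b_\alpha}{\rho}+\check\Psi_\alpha(\check q_n-n\check a)+\oo(1).
\end{equation}
In particular, if $d=0$, then \eqref{eq:intro2} holds with the constant
\begin{equation}\label{eq:Ccheck}
\check C_n=c_\alpha+\frac1{1-\alpha}\log\frac{\varphi(z)}{\sqrt{V^*}}+\frac{S^*}{6V^*}(z^2-1)+\frac{\rho z^2\Var^*(v(Y))}{8V^*}.
\end{equation}
\end{theorem}

\begin{IEEEproof}[Proof of Theorem~\ref{th:max}]
Write $\Pp_{\by}$ and $\E_{\by}$ for conditioning on $(Y_1,Y_2,\dots)=\by$.
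Let $a(y)$ be a possible value of $Z$ given $Y=y$, and put
\begin{equation}
h_n=\sum_{i=1}^nh(y_i),\qquad a_n=\sum_{i=1}^na(y_i),\qquad B_n^2=\sum_{i=1}^nv(y_i),\qquad\Sigma_n=\sum_{i=1}^nZ_i=\iota_n-h_n .
\end{equation}
Let $r_n$ and $\bar r_n$ be the $\beta$-quantiles under $\Pp_{\by}$ of $\Sigma_n$ and $\Sigma_n+d(\Theta-\frac12)$, respectively.
Define the following function of $\by$:
\begin{equation}
W_n\coloneqq n^{(1+\rho)/2}\,e^{-\rho(h_n+z\sqrt{nV^*})}\,\exp\big(\rho\Ha(P_{X^n|Y^n=y^n})\big).
\end{equation}
Changing the measure from $P_Y$ to $P_Y^*$ gives the identity
\begin{equation}\label{eq:tilt}
\Hc(X^n\mid Y^n)=nH^{(\alpha)}(X\mid Y)+z\sqrt{nV^*}-\frac{\log n}{2(1-\alpha)}+\frac1\rho\log\E^*W_n .
\end{equation}
The restriction $Q_{\by}$ of $P_{X^n|Y^n=y^n}$ to $\{\rho\Sigma_n\le\rho r_n\}$ has mass at least $1-\varepsilon$.
Hence
\begin{equation}
W_n\le\overline W_n\coloneqq n^{(1+\rho)/2}\,e^{-\rho(h_n+z\sqrt{nV^*})}\,\|Q_{\by}\|_\alpha .
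\end{equation}
The next two lemmas, proved in Appendices~\ref{app:rank} and~\ref{app:ui}, control the typical and the atypical values of $W_n$.

\begin{lemma}\label{lem:max}
If $0<V^*<\infty$, then for every $\nu$ and $\Pp^*$-almost every $\by$, the $\beta$-quantile of $K_{\nu,n}$ under $\Pp_{\by}$ tends to infinity, and
\begin{equation}
\frac1\rho\log\E_{\by}\cut{K_{\nu,n}^\rho}=h_n+\bar r_n+\Big(1+\frac1\rho\Big)\log\frac{\varphi(z)}{\sqrt{nV^*}}-\frac{\log|\rho|}\rho+\Psi_{\log R_\nu(\Theta),d}(\bar r_n-a_n)+\oo(1).
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:ui}
If $V^*>0$ and \eqref{eq:tail} holds, then $\E^*\overline W_n^2\le e^{\oo(\sqrt n)}$.
If also $\E^*|Z|^3<\infty$, then $\E^*\overline W_n^2=\OO(1)$.
\end{lemma}

By Theorem~\ref{th:oneshot} and Lemma~\ref{lem:max}, almost surely
\begin{equation}\label{eq:Wn}
\frac1\rho\log W_n=\bar r_n-z\sqrt{nV^*}+\frac1{1-\alpha}\log\frac{\varphi(z)}{\sqrt{V^*}}+\frac{\log b_\alpha}\rho+\Psi_{\log R_\alpha(\Theta),d}(\bar r_n-a_n)+\oo(1).
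\end{equation}
This is $\oo(\sqrt n)$ by Lemma~\ref{lem:sums}(a) in Appendix~\ref{app:limit}, so $\E^*W_n\ge e^{-\oo(\sqrt n)}$.
Together with Lemma~\ref{lem:ui} and \eqref{eq:tilt}, this proves \eqref{eq:max2}.

Now let $\E^*|Z|^3<\infty$.
Put $N_n=z(B_n-\sqrt{nV^*})$, and put $J_n=n\check a-a_n \bmod d$ if $d>0$ and $J_n=0$ if $d=0$.
Lemma~\ref{lem:sums}(c) gives $\bar r_n=\check q_n+N_n+\oo(1)$ almost surely.
We claim that $(N_n,J_n)$ converges in law to $(N,J)$.
Up to a term that vanishes in probability, $N_n$ equals $z\sum_i(v(Y_i)-V^*)/(2\sqrt{nV^*})$, which converges in law to $N$.
If $d>0$, let $\chi$ be a nontrivial character of $\Lat_{\check\ell}/d\mathbb Z$.
The elements $\check a-a(y)$ include $0$ and generate a dense subgroup of this group, so $\chi(\check a-a(Y))$ is not constant.
Hence, for each $s\in\R$, the modulus of $\E^*[\chi(\check a-a(Y))e^{\ii sv(Y)/\sqrt n}]$ is eventually bounded away from $1$, and its $n$-th power tends to $0$.
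This proves the claim.

Consider a subsequence along which $\check q_n-n\check a$ converges modulo $d$ to some $x$; for $d=0$, take the whole sequence and $x=0$.
By \eqref{eq:Wn} and the claim, $\rho^{-1}\log W_n$ converges in law to
\begin{equation}
\frac{S^*(z^2-1)}{6V^*}+\frac1{1-\alpha}\log\frac{\varphi(z)}{\sqrt{V^*}}+\frac{\log b_\alpha}\rho+N+\Psi_{\log R_\alpha(\Theta),d}(x+N+J).
\end{equation}
By Lemma~\ref{lem:ui}, the $W_n$ are uniformly integrable, so their expectations converge as well.
Every subsequence has a further subsequence of this kind, so \eqref{eq:tilt} yields \eqref{eq:max}.
For $d=0$, we have $\check\Psi_\alpha=\E\log R_\alpha(\Theta)+\frac\rho2\Var N$, which gives \eqref{eq:Ccheck}.
\end{IEEEproof}

\begin{example}[necessity of \eqref{eq:tail}]\label{ex:sharp}
Let $\alpha<1$, let $Y$ be a positive integer, and let $X$ be a string of $Y$ independent Bernoulli$(1/3)$ bits.
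Every law $P_Y^*$ on the positive integers arises from some $P_Y$.
Theorem~\ref{th:avg} with constant side-information shows that $\Ha(P_{X^n|Y^n=y^n})=h_n+zB_n+\OO(\log(2+B_n))$, uniformly in $y^n$.
If \eqref{eq:tail} fails for some $\lambda$ and $\varepsilon$ is so small that $\rho z>\lambda$, then \eqref{eq:tilt} gives $\Hc(X^n\mid Y^n)=\infty$ for every $n$.
\end{example}

\begin{remark}[degenerate sources]
Let $c=\log(1-\varepsilon)/(1-\alpha)$ for $\alpha<1$ and $c=\log(1-\varepsilon)/\rho$ for $\alpha>1$.
If $V=0$, then $K_{\alpha,n}=e^{h_n}w_\alpha(1,\Theta)$.
Unless $h\equiv0$, we have $h_n\to\infty$ almost surely, and Theorem~\ref{th:oneshot} gives $\Ha(P_{X^n|Y^n=y^n})-h_n\to c$.
Since $\exp(\rho\Ha(P_{X^n|Y^n=y^n}))\le e^{\rho h_n}$, bounded convergence gives $\Hc(X^n\mid Y^n)=nH^{(\alpha)}(X\mid Y)+c+\oo(1)$.
Likewise, $\Ha(X^n\mid Y^n)=nH+c+\oo(1)$ if $U=0<H$.
If $h\equiv0$, both entropies equal $\log(1-\varepsilon)/\rho$.
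\end{remark}

\section{Applications}\label{sect:appl}

In this section $\rho>0$, so that $\alpha=1/(1+\rho)<1$.

\subsection{Campbell's Source Coding Problem}

A stochastic encoder maps $(X,Y)$ to a binary string of length $L$, using a prefix-free code for each value of $Y$, and the decoder knows $Y$.
Let $\Lambda_{\mathrm{avg}}$ be the infimum of $\rho^{-1}\log\E2^{\rho L}$ over codes with error probability at most $\varepsilon$.
Define $\Lambda_{\max}$ in the same way, with the constraint imposed conditionally on each value of $Y$.

\begin{corollary}
If $U>0$ and $\E\iota^3<\infty$, then
\begin{equation}
\Lambda_{\mathrm{avg}}(X^n,Y^n)=nH+z\sqrt{nU}-\frac12\Big(\one{V>0}+\frac1\rho\Big)\log n+\OO(1).
\end{equation}
Under the hypotheses of \eqref{eq:max},
\begin{equation}
\Lambda_{\max}(X^n,Y^n)=nH^{(\alpha)}(X\mid Y)+z\sqrt{nV^*}-\frac{1+\rho}{2\rho}\log n+\OO(1).
\end{equation}
\end{corollary}

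\begin{IEEEproof}
The one-shot converses $\Lambda_{\mathrm{avg}}\ge\Ha(X\mid Y)$ and $\Lambda_{\max}\ge\Hc(X\mid Y)$ are in \cite[Theorem~6]{kuzuoka} and \cite[Theorems~4 and~5]{sakai-tan}.
For achievability we use a flag bit, as in \cite{kuzuoka}.
Given $y$ and $Q\le P_{X|Y=y}$, with probability $Q(x)/P_{X|Y}(x\mid y)$ send $0$ followed by the Shannon codeword of $x$ for the distribution proportional to $Q^\alpha$; otherwise send $1$.
Then $\E[2^{\rho L}\mid Y=y]\le4^\rho\|Q\|_\alpha+2^\rho$.
The entropies tend to infinity, so each limit is within $\OO(1)$ of the corresponding entropy.
Apply Theorems~\ref{th:avg} and~\ref{th:max}.
\end{IEEEproof}

\subsection{Guessing Problem}

In the model of \cite{kuzuoka,sakai-tan}, a guesser who knows $Y$ tests the values of $X$ one at a time and may give up at random before each test.
The cost is the $\rho$-th power of the number of guesses upon success, and zero upon giving up.
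Let $\mathbf G_{\mathrm{avg}}$ and $\mathbf G_{\max}$ be $\rho^{-1}$ times the logarithm of the least expected cost, when the probability of giving up is at most $\varepsilon$ on average and for each value of $Y$, respectively.
The one-shot bounds of \cite[Theorems~6 and~7]{sakai-tan} leave a gap of order $\log n$ between these limits and the entropies.
We close this gap.

\begin{corollary}\label{cor:guess}
The expansions \eqref{eq:avg} and \eqref{eq:max} hold, under the same hypotheses, for $\mathbf G_{\mathrm{avg}}(X^n,Y^n)$ and $\mathbf G_{\max}(X^n,Y^n)$, respectively, after $(b_\alpha,D_\alpha,\check\Psi_\alpha)$ is replaced by $(1/\rho,D_0,\check\Psi_0)$.
In particular, if $V>0$ and $d=0$, then $\Ha(X^n\mid Y^n)-\mathbf G_{\mathrm{avg}}(X^n,Y^n)$ and $\Hc(X^n\mid Y^n)-\mathbf G_{\max}(X^n,Y^n)$ both converge to
\begin{equation}
\frac{1+\rho}\rho\log(1+\rho)-\log\rho .
\end{equation}
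\end{corollary}

\begin{IEEEproof}
Let $G$ be the position of $X$ in a list of nonincreasing conditional probability.
Given $Y$, it is stochastically smallest among all guessing orders, and every threshold rule for $G$ is realized by a giving-up policy.
By \eqref{eq:cut}, therefore,
\begin{equation}
e^{\rho\mathbf G_{\mathrm{avg}}}=\E\cut{G^\rho},\qquad e^{\rho\mathbf G_{\max}}=\sum_{y^n}P_{Y^n}(y^n)\,\E_{\by}\cut{G^\rho}.
\end{equation}
Given the side-information, $G$ has the law of $\lceil K_{0,n}\rceil$.
For each $\eta>0$ there is $C_\eta$ with $k^\rho\le\lceil k\rceil^\rho\le(1+\eta)k^\rho+C_\eta$ for all $k>0$.
The cutoff moments in Lemmas~\ref{lem:avg} and~\ref{lem:max} tend to infinity, so both lemmas with $\nu=0$ hold for $G$.
This settles $\mathbf G_{\mathrm{avg}}$.
On the support of $Q_{\by}$ we have Ar{\i}kan's bound $G(x)\le\|Q_{\by}\|_\alpha^\alpha/Q_{\by}(x)^\alpha$, whence $\E_{\by}\cut{G^\rho}\le\|Q_{\by}\|_\alpha$.
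Thus the proof of Theorem~\ref{th:max} applies with $\E_{\by}\cut{G^\rho}$ in place of $\exp(\rho\Ha(P_{X^n|Y^n=y^n}))$.
For the last assertion, use $R_0=1$ and $R_\alpha=b_\alpha=(1+\rho)/\rho$.
\end{IEEEproof}

For example, for $\rho=1$ and a non-lattice source, the least expected cost under the average criterion is asymptotic to $\frac14\exp H_{1/2}^\varepsilon(X^n\mid Y^n)$.

\section{Concluding Remarks}\label{sect:concl}

Both entropies are now known up to $\oo(1)$ for memoryless sources that satisfy the moment conditions above.
Their dispersions are of different kinds: $U$ does not depend on $\alpha$, whereas $V^*$ in general does.
We have not determined the constant term in Campbell's problem, where codeword lengths must be integers, and we give no rate for the $\oo(1)$ remainders.
Theorem~\ref{th:oneshot} and Lemma~\ref{lem:transfer} do not use independence across time, so they may also be useful for sources with memory.

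\appendices

\section{Proof of Theorem~\ref{th:oneshot}}\label{app:oneshot}

For fixed $y$, write $p=P_{X|Y=y}$ and $\E_y=\E[\,\cdot\mid Y=y]$.

\subsection{The Case $\alpha<1$}
Let $p_1>p_2>\cdots$ be the positive values of $p$, with multiplicities $n_1,n_2,\dots$, and let $A_j=\sum_{i\le j}n_ip_i^\alpha$.
On $\{p(X)=p_j\}$ we have $K_\alpha=A_{j-1}p_j^{-\alpha}+\Theta n_j$.
Thus, given $Y=y$, the r.v.\ $K_\alpha$ has density $p_j$ on $\mathcal I_j=(A_{j-1}p_j^{-\alpha},A_jp_j^{-\alpha})$, and these intervals are disjoint and increasing in $j$.
For $k\in[0,\infty]$, let
\begin{equation}
s_y(k)=\E_y\big[p(X)^{\alpha-1}\one{K_\alpha\le k}\big].
\end{equation}
This function is continuous, equals $kp_j^\alpha$ on $\mathcal I_j$, and is constant on the gaps between the intervals.
On $\mathcal I_j$, the derivative of $s_y(k)^{1/\alpha}=k^{1+\rho}p_j$ is $k^\rho p_j/\alpha$.
Hence
\begin{equation}\label{eq:identity}
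s_y(k)^{1/\alpha}=\frac1\alpha\,\E_y\big[K_\alpha^\rho\one{K_\alpha\le k}\big].
\end{equation}

Let $Q=\phi P_{X,Y}\in\mathcal B^\varepsilon(P_{X,Y})$ with $0\le\phi\le1$, and choose $k_y$ with $\E_y\one{K_\alpha\le k_y}=\E_y\phi$.
Since $\phi^\alpha\ge\phi$ and $\one{K_\alpha\le k_y}$ is a threshold rule for $p(X)^{\alpha-1}$,
\begin{equation}
\sum_x\big(p(x)\phi(x,y)\big)^\alpha\ge\E_y[p(X)^{\alpha-1}\phi]\ge s_y(k_y).
\end{equation}
By \eqref{eq:identity} and \eqref{eq:cut}, $\sum_y\|Q(\cdot,y)\|_\alpha\ge\alpha^{-1}\E[K_\alpha^\rho\one{K_\alpha\le k_Y}]\ge\alpha^{-1}\E\cut{K_\alpha^\rho}$.
This is the left inequality of \eqref{eq:oneshot}.

Conversely, for each $y$, keep all symbols of probability $p_j$ whenever $\sup\mathcal I_j\le\kappa$.
If $\kappa\in\mathcal I_j$ for some $j$, also keep $\lceil\kappa-\inf\mathcal I_j\rceil$ symbols of probability $p_j$.
The kept symbols have mass at least $\E_y\one{K_\alpha\le\kappa}$, so the resulting restriction $Q$ of $P_{X,Y}$ lies in $\mathcal B^\varepsilon(P_{X,Y})$.
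The sum of $p(x)^\alpha$ over the kept symbols is $s_y(\kappa)$ if $\kappa$ is in no interval, and at most $s_y(\kappa)+p_j^\alpha=(1+1/\kappa)s_y(\kappa)$ if $\kappa\in\mathcal I_j$.
As $K_\alpha$ has no atoms, \eqref{eq:identity} gives $\sum_y\|Q(\cdot,y)\|_\alpha\le(1+1/\kappa)^{1/\alpha}\alpha^{-1}\E\cut{K_\alpha^\rho}$.
This is the right inequality.

\subsection{The Case $\alpha>1$}
For $0\le\gamma\le\max p$, let $Q_\gamma=\min\{p,\gamma\}$ and $c(\gamma)=\|Q_\gamma\|_\alpha$.
The mass of $Q_\gamma$ increases continuously and strictly from $0$ to $1$.
Among all $0\le Q\le p$ of the same mass, $Q_\gamma$ has the least norm.
For $\alpha<\infty$, this follows by summing
$Q^\alpha-Q_\gamma^\alpha\ge\alpha Q_\gamma^{\alpha-1}(Q-Q_\gamma)\ge\alpha\gamma^{\alpha-1}(Q-Q_\gamma)$,
where we used that $Q\le Q_\gamma$ wherever $Q_\gamma<\gamma$.
For $\alpha=\infty$, it follows from $Q\le Q_{\|Q\|_\infty}$.

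Let $\Gamma=\Theta p(X)$.
Then $\E_y\one{\Gamma\le\gamma}$ is the mass of $Q_\gamma$, so $\Gamma$ has density $j(\gamma)=|\{x\mid p(x)\ge\gamma\}|$.
Moreover, $K_\alpha=k(\Gamma)$, where $k(\gamma)=(c(\gamma)/\gamma)^\alpha$ for $\alpha<\infty$ and $k=j$ for $\alpha=\infty$.
In both cases $c$ is continuous, $c(0)=0$, and $c'(\gamma)=j(\gamma)k(\gamma)^\rho$ except at the values of $p$.
Hence
\begin{equation}
c(\gamma)=\E_y\big[K_\alpha^\rho\one{\Gamma\le\gamma}\big].
\end{equation}
Since $k$ is nonincreasing and $\rho<0$, the indicator is a threshold rule for $K_\alpha^\rho$.
Thus, for each $m\in[0,1]$, the least norm of a function $0\le Q\le p$ of mass $m$ is $\min\{\E_y[K_\alpha^\rho\phi]\mid0\le\phi\le1,\ \E_y\phi=m\}$.
Average over $y$, minimize over the masses $m_y$ subject to $\E m_Y\ge1-\varepsilon$, and apply \eqref{eq:cut}.
\hfill\IEEEQED

\section{Limit Theorems}\label{app:limit}

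From now on, $c$ and $C$ denote positive constants that do not depend on $n$ and may change from line to line.
We use three classical inequalities.
\begin{itemize}
\item \emph{Concentration} \cite[Chapter~III]{petrov}.
A sum of $k$ i.i.d.\ nonconstant r.v.'s falls in any interval of length one with probability at most $C(1+k)^{-1/2}$.
\item \emph{Esseen's smoothing inequality} \cite[Chapter~V]{petrov}.
Let $F$ be a distribution function and $\tilde F$ a differentiable function of bounded variation with the same limits at $\pm\infty$.
Let $f$ and $\tilde f$ be their Fourier--Stieltjes transforms.
Then, for all $T>0$ and an absolute constant $C$,
\begin{equation}\label{eq:esseen}
\sup|F-\tilde F|\le C\int_{-T}^T\frac{|f(u)-\tilde f(u)|}{|u|}\,\mathrm du+\frac{C\sup|\tilde F'|}T .
\end{equation}
\item \emph{Berry--Esseen inequality with truncated moments} \cite[Theorem~2.1]{chen-shao}.
For independent centered r.v.'s $\zeta_i$ with $\sum_i\E\zeta_i^2=1$, the distribution function of $\sum_i\zeta_i$ is uniformly within $4.1\sum_i\E\min\{\zeta_i^2,|\zeta_i|^3\}$ of $\Phi$.
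\end{itemize}
We also use the following bound, obtained by summing over unit intervals.
For every r.v.\ $I$ and $c>0$,
\begin{equation}\label{eq:geom}
\sup_t\E e^{-c|I-t|}\le\frac2{1-e^{-c}}\,\sup_u\Pp\{u\le I\le u+1\}.
\end{equation}

In this appendix, $(Z_i,Y_i)$ are i.i.d.\ copies of an arbitrary discrete pair with $\E[Z\mid Y]=0$, $0<V=\E Z^2<\infty$, and conditional span $d$.
The symbols $v$, $B_n$, $\Sigma_n$, and $\Pp_{\by}$ are as before.
Taking $Y$ constant covers i.i.d.\ sums such as $\iota_n-nH$.
Fix $y_0$ with $v(y_0)>0$, and let $n_0$ count its occurrences among $y_1,\dots,y_n$.
Conditioning on the other summands, we get, for every $\by$,
\begin{equation}\label{eq:conc}
\sup_u\Pp_{\by}\{u\le\Sigma_n\le u+1\}\le C(1+n_0)^{-1/2}.
\end{equation}
Call $s_0>0$ \emph{admissible for $d$} if $s_0d\le\pi$.
The following lemma adapts Esseen's expansion \cite[Section~XVI.4]{feller} to conditional sums.

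\begin{lemma}\label{lem:sums}
For almost every $\by$, the following hold under $\Pp_{\by}$.
\begin{itemize}
\item[(a)] $B_n^2/n\to V$, and $\Sigma_n/\sqrt{nV}$ converges in law to a standard Gaussian.
\item[(b)] For each admissible $s_0$, there is $c>0$ with $|\E_{\by}e^{\ii s\Sigma_n}|\le e^{-cns^2}$ for $|s|\le s_0$ and large $n$.
\item[(c)] If $\E|Z|^3<\infty$, the $\beta$-quantile of $\Sigma_n+d(\Theta-\frac12)$ is $zB_n+\gamma(z^2-1)+\oo(1)$, where $\gamma=\E Z^3/(6V)$.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
(a) The strong law, applied to $\E[Z^2\one{|Z|\ge k}\mid Y]$ for $k=0,1,\dots$, gives the limit of $B_n^2/n$ and Lindeberg's condition.

(b) Let $f_y(s)=\E[e^{\ii sZ}\mid Y=y]$.
Near $0$ we have $|f_{y_0}(s)|\le e^{-cs^2}$.
By the definition of $d$, for each $0<|s|\le s_0$ some $y$ has $|f_y(s)|<1$.
By compactness, there is a finite set $\mathcal Y_0$ with $\prod_{y\in\mathcal Y_0}|f_y(s)|\le e^{-cs^2}$ on $[-s_0,s_0]$.
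Each element of $\mathcal Y_0$ occurs in $\by$ with positive frequency.

(c) Let $\tau_i=\E_{\by}|Z_i|^3$.
By the strong law, $\sum_{i\le n}\tau_i=\OO(n)$, so $\max_{i\le n}v(y_i)=\OO(n^{2/3})$.
For $s=u/B_n$ with $|u|\le\log n$, we thus have $\max_i|s|\sqrt{v(y_i)}\to0$ uniformly.
Using $v(y_i)^{3/2}\le\tau_i$, Taylor's theorem gives
\begin{equation}
\log f_{y_i}(s)=-\frac{s^2v(y_i)}2+\frac{(\ii s)^3\E_{\by}Z_i^3}6+\OO\Big(|s|^3\E_{\by}\big[|Z_i|^3\min\{1,|sZ_i|\}\big]+s^4\tau_i\sqrt{v(y_i)}\Big).
\end{equation}
The errors sum to $\oo(n^{-1/2})|u|^3$, by the strong law for $\E[|Z|^3\min\{1,|Z|/k\}\mid Y]$, $k=1,2,\dots$.
The term $d(\Theta-\frac12)$ contributes the factor $\sin(ds/2)/(ds/2)=1+\OO(u^2/n)$.
So the characteristic function of $(\Sigma_n+d(\Theta-\frac12))/B_n$ is
\begin{equation}
e^{-u^2/2}\big(1+\gamma(\ii u)^3/B_n+\oo(n^{-1/2})(u^2+|u|^3)\big)\qquad(|u|\le\log n).
\end{equation}
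Apply \eqref{eq:esseen} with $\tilde F(x)=\Phi(x)+\gamma(1-x^2)\varphi(x)/B_n$ and $T=AB_n$, where $A$ is fixed.
The range $|u|\le\log n$ contributes $\oo(n^{-1/2})$, and so does $\tilde f$ outside this range.
By (b), so does $f$ on the rest of the range if $d=0$, and on $\log n<|u|\le\pi B_n/d$ if $d>0$.
If $d>0$, then $|\E_{\by}e^{\ii s\Sigma_n}|$ has period $2\pi/d$, and the sine factor vanishes at $s_k=2\pi k/d$ for $k\ne0$.
Each of the finitely many remaining periods therefore contributes at most $C\int|s-s_k|e^{-cn(s-s_k)^2}\mathrm ds=\OO(1/n)$.
Since $A$ is arbitrary, $\sup|F-\tilde F|=\oo(n^{-1/2})$.
Evaluating at $x=z+(\gamma(z^2-1)\pm\eta)/B_n$ for arbitrary $\eta>0$ proves (c).
\end{IEEEproof}

We say that measures on $\Lat_\ell\times\R$ converge \emph{locally} if their integrals converge for every bounded continuous function that vanishes when the first coordinate is outside some bounded set.
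As usual, convergence then extends to such functions that are continuous only almost everywhere for the limit measure.
The next proof follows the standard Fourier argument for local limit theorems \cite[Section~10.4]{breiman}.

\begin{lemma}\label{lem:llt}
Let $(I_n,\xi_n)$ take values in $\Lat_\ell\times\R$.
Suppose that $(I_n/\sqrt n,\xi_n)$ converges in law to a Gaussian pair $(I,\xi')$ with $\Var I>0$, and let $f$ be the density of $I$ at $0$.
Suppose also that, for each $\lambda\in\R$ and each $s_0$ admissible for $\ell$, we have $|\E e^{\ii sI_n+\ii\lambda\xi_n}|\le Ce^{-cns^2}$ for $|s|\le s_0$ and large $n$.
Then $\sqrt n\,P_{I_n,\xi_n}$ converges locally to $f\,\m_\ell\otimes P_{\xi'|I=0}$.
\end{lemma}

\begin{IEEEproof}
Let $g(u)=\frac1{2\pi}\int_{-s_0}^{s_0}\hat g(s)e^{\ii su}\,\mathrm ds$ with $\hat g$ continuous.
After rescaling $s$ by $\sqrt n$, dominated convergence gives
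\begin{equation}
\sqrt n\,\E[g(I_n)e^{\ii\lambda\xi_n}]\to\frac{\hat g(0)}{2\pi}\int\E e^{\ii sI+\ii\lambda\xi'}\,\mathrm ds=\hat g(0)\,f\,\E[e^{\ii\lambda\xi'}\mid I=0].
\end{equation}
If $\ell>0$, the indicator of a lattice point is such a function on $\Lat_\ell$, with $\hat g(0)=\ell$, and L\'evy's continuity theorem finishes the proof.
If $\ell=0$, take $g(u)=g_0(u)e^{\ii\mu u}$ for $\mu\in\R$, where $g_0(u)=(\sin^2u+\sin^2\pi u)/u^2$.
The function $g_0$ is positive and integrable, and its Fourier transform has compact support.
By L\'evy's theorem, the measures weighted by $g_0$ converge weakly.
Now divide by $g_0$.
\end{IEEEproof}

\section{Proof of Lemma~\ref{lem:quantile}}\label{app:quantile}

The first assertion is Lemma~\ref{lem:sums}(c), applied to $\iota-H$ with constant side-information.
For the second we use Hall's leading-term method \cite{hall}.
Let $\zeta=(\iota-H)/\sqrt{nU}$ and $\delta_n=n\,\E\min\{\zeta^2,|\zeta|^3\}$.
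Then $\delta_n\to0$ because $U<\infty$, and $\sqrt n\,\delta_n\to\infty$ because $\E\iota^3=\infty$.
Put
\begin{equation}
\eta_n(u)=n\,\E\big[e^{\ii u\zeta}-1-\ii u\zeta+u^2\zeta^2/2\big].
\end{equation}
We have $|\eta_n(u)|\le n\,\E\min\{|u\zeta|^2,|u\zeta|^3\}$.
This is at most $\delta_n(u^2+|u|^3)$ for all $u$, and at most $u^2/8$ for $|u|\le c\sqrt n$ with $c$ small.
In the latter range, $n\log\E e^{\ii u\zeta}=-u^2/2+\eta_n(u)+\OO(u^4/n)$.
Decreasing $c$ if necessary, we get
\begin{equation}
\big|(\E e^{\ii u\zeta})^n-e^{-u^2/2}(1+\eta_n(u))\big|\le C\big(|\eta_n(u)|^2+u^4/n\big)e^{-u^2/4}.
\end{equation}
The function $e^{-u^2/2}(1+\eta_n(u))$ is the Fourier--Stieltjes transform of $\tilde F(x)=\Phi(x)+n\,\E g_x(\zeta)$, where
\begin{equation}
g_x(t)=\Phi(x-t)-\Phi(x)+t\varphi(x)-t^2\varphi'(x)/2 .
\end{equation}
By Fourier inversion, $\sup|\tilde F'|\le C$.
Hence \eqref{eq:esseen} with $T=c\sqrt n$ gives
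\begin{equation}\label{eq:hall}
\Pp\{\iota_n\le nH+z\sqrt{nU}\}-\beta=n\,\E g_z(\zeta)+\OO(\delta_n^2+n^{-1/2}).
\end{equation}
For $t\ge0$ and $0<z<1$, the inequality $\log(1+zt)\ge zt-z^2t^2/2$ yields
\begin{equation}
g_z'(t)=\varphi(z)\big(1+zt-e^{zt-t^2/2}\big)\ge\varphi(z)(1+zt)\big(1-e^{-(1-z^2)t^2/2}\big).
\end{equation}
Thus $g_z(t)\ge c\min\{t^2,t^3\}$ for $t\ge0$.
Since $\iota\ge0$, we have $\zeta\ge-C/\sqrt n$, and $|g_z(t)|\le C|t|^3$.
So the event $\{\zeta<0\}$ contributes $\OO(n^{-1/2})$ to both $n\,\E g_z(\zeta)$ and $\delta_n$.
Therefore $\sqrt n$ times \eqref{eq:hall} tends to $+\infty$.
By the concentration inequality, for each fixed $A$ we eventually have $\Pp\{\iota_n\le nH+z\sqrt{nU}-A\}\ge\beta$, and hence $\bar q_n\le nH+z\sqrt{nU}-A+\ell/2$.
\hfill\IEEEQED

\section{Proofs of Lemmas~\ref{lem:avg} and~\ref{lem:max}}\label{app:rank}

\subsection{From Local Limits to Cutoff Moments}

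In the following lemma, $I_n$ will be the centered information density and $L_n$ the centered logarithm of the soft rank.

\begin{lemma}\label{lem:transfer}
Let $(I_n,L_n)$ take values in $\Lat_\ell\times\R$, where $I_n$ is independent of $\Theta$ and has $\beta$-quantile $0$.
Let $x_n$ be the $\beta$-quantile of $I_n+\ell(\Theta-\frac12)$.
Suppose that $f>0$, that $D$ is integrable, and that the following hold for all $s,t\in\R$ and some $\eta_n\to0$:
\begin{itemize}
\item[(i)] $\sqrt n\,\Pp\{s\le I_n\le s+1\}\le C$;
\item[(ii)] $\sqrt n\,P_{I_n,L_n-I_n}$ converges locally to $f\,\m_\ell\otimes P_D$;
\item[(iii)] $\sqrt n\,\Pp\{I_n>s,\,L_n\le t\}\le Ce^{t-s}$ and $\sqrt n\,\Pp\{I_n\le s,\,L_n>t\}\le Ce^{s-t}+\eta_n$.
\end{itemize}
Then the $\beta$-quantile of $L_n$ is bounded, and
\begin{equation}\label{eq:transfer}
\frac1\rho\log\E\cut{e^{\rho L_n}}=x_n+\frac1\rho\log\frac f{|\rho|\sqrt n}+\Psi_{D,\ell}(x_n)+\oo(1).
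\end{equation}
\end{lemma}

\begin{IEEEproof}
Since $|x_n|\le\ell/2$, it suffices to argue along subsequences on which $x_n\to x$.
Put $\omega_n=\sqrt n/f$ and $M_n(t)=\omega_n(\Pp\{L_n\le t\}-\beta)$.
By (ii), $\omega_n\Pp\{I_n=0\}\to\ell$.
If $\ell>0$, then $\Pp\{I_n\le0\}-\beta=(\frac12-x_n/\ell)\Pp\{I_n=0\}$.
If $\ell=0$, this difference lies between $0$ and $\Pp\{I_n=0\}$.
In both cases
\begin{equation}\label{eq:anchor}
\omega_n(\Pp\{I_n\le0\}-\beta)\to\ell/2-x .
\end{equation}
Next,
\begin{equation}
\Pp\{L_n\le t\}-\Pp\{I_n\le0\}=\Pp\{I_n>0,\,L_n\le t\}-\Pp\{I_n\le0,\,L_n>t\}.
\end{equation}
Multiply by $\omega_n$, apply (ii) on $\{|I_n|\le A\}$ and (iii) on $\{|I_n|>A\}$, and let $A\to\infty$.
For all but countably many $t$, the limit is $\E[\m_\ell((0,t-D])-\m_\ell((t-D,0])]=M(t)-\ell/2$.
With \eqref{eq:anchor}, this gives $M_n(t)\to M(t)-x$.
By monotonicity, for all but countably many $u$,
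\begin{equation}\label{eq:invconv}
F_{L_n}^{-1}(\beta+u/\omega_n)=M_n^{-1}(u)\to M^{-1}(x+u).
\end{equation}
In particular, $M_n^{-1}$ is eventually uniformly bounded on each bounded set, and so the $\beta$-quantile $M_n^{-1}(0)$ is bounded.

By (iii) with $s=t$, (i), and \eqref{eq:anchor}, we have $|M_n(t)|\le C(1+|t|)$ for all $t$.
Hence $M_n^{-1}(u)\le1+u/C$ for $u<-C$, and $M_n^{-1}(u)\ge u/C-1$ for $u>C$.
Thus $e^{\rho M_n^{-1}(u)}\le C'e^{-c|u|}$ on $\{\rho u<0\}$ for large $n$.
For either sign of $\rho$, the definition of $\beta$ and \eqref{eq:cut} give
\begin{equation}
\omega_n\E\cut{e^{\rho L_n}}=\int_{\{\rho u<0,\ 0<\beta+u/\omega_n<1\}}e^{\rho M_n^{-1}(u)}\,\mathrm du .
\end{equation}
By \eqref{eq:invconv} and dominated convergence, this tends to $\int_{\{\rho u<0\}}e^{\rho M^{-1}(x+u)}\mathrm du=|\rho|^{-1}e^{\rho(x+\Psi_{D,\ell}(x))}$.
\end{IEEEproof}

\subsection{Estimates for the Soft Rank}

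Assume that $0<V<\infty$, and let $g_\theta(u)=e^uw_\nu(e^{-u},\theta)$.
Writing the sum that defines the soft rank as a conditional expectation, we get
\begin{equation}\label{eq:rep}
K_{\nu,n}=\frac{e^{\iota_n}}{\sqrt n}\,k_n(\boldsymbol Y,\Sigma_n,\Theta),\qquad k_n(\by,u,\theta)\coloneqq\sqrt n\,\E_{\by}\,g_\theta(\Sigma_n-u).
\end{equation}
The function $g_\theta$ has at most one discontinuity.
It satisfies $g_\theta(u)\le\theta^{-1}e^{-c|u-u_\theta|}$, where $c=\min\{1,|1-\nu|\}$, $u_\theta=0$ for $\nu<1$, and $u_\theta=-\log\theta$ for $\nu>1$.
Let $\mathcal G_n=\{\by\mid n_0\ge nP_Y(y_0)/2\}$.
Its complement has exponentially small probability, and almost every $\by$ lies in $\mathcal G_n$ for large $n$.
We record three facts.

First, \eqref{eq:geom} and \eqref{eq:conc} give
\begin{equation}\label{eq:up}
k_n(\by,u,\theta)\le C/\theta\qquad(\by\in\mathcal G_n).
\end{equation}

Second, for every $\by$, $k>0$, and $u\in\R$,
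\begin{equation}\label{eq:low}
\Pp_{\by}\{\iota_n>u,\ K_{\nu,n}\le k\}\le ke^{-u}.
\end{equation}
Indeed, $K_{\nu,n}\ge K_{0,n}$.
As in Appendix~\ref{app:oneshot}, the distinct values of $\iota_n$ place $K_{0,n}$ in disjoint intervals, on which it has density $e^{-\iota_n}$.

Third, for almost every $\by$, every $\theta\in(0,1)$, and every $A'>0$,
\begin{equation}\label{eq:unif}
e_n(\by,\theta)\coloneqq\sup_u\left|\log k_n(\by,u,\theta)-\log\frac{R_\nu(\theta)\,\varphi(u/\sqrt{nV})}{\sqrt V}\right|\to0,
\end{equation}
where $u$ ranges over the possible values of $\Sigma_n$ under $\Pp_{\by}$ with $|u|\le A'\sqrt{nV}$.
To see this, take such values $u_n$, along a subsequence, with $u_n/\sqrt{nV}\to x$.
Then $\Sigma_n-u_n\in\Lat_d$.
By Lemma~\ref{lem:sums}(a),(b) and Lemma~\ref{lem:llt} with $\xi_n=0$, its law multiplied by $\sqrt n$ converges locally to $\varphi(x)V^{-1/2}\m_d$.
The exponential decay of $g_\theta$ and \eqref{eq:conc} allow us to integrate $g_\theta$ against this convergence.
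So $k_n(\by,u_n,\theta)\to R_\nu(\theta)\varphi(x)/\sqrt V>0$, and \eqref{eq:unif} follows by compactness.

\subsection{Proof of Lemma~\ref{lem:avg}}

Let $t_n=nH+z\sqrt{nU}+\oo(\sqrt n)$ be the $\beta$-quantile of $\iota_n$; it lies in $na+\Lat_\ell$.
We apply Lemma~\ref{lem:transfer} with
\begin{equation}
I_n=\iota_n-t_n,\qquad L_n=\log K_{\nu,n}-t_n+\frac{\one{V>0}}2\log n,\qquad f=\frac{\varphi(z)}{\sqrt U},\qquad D=D_\nu .
\end{equation}
Then $\bar q_n=t_n+x_n$, and $H>0$ because $U>0$.
So the conclusions of Lemma~\ref{lem:transfer} give those of Lemma~\ref{lem:avg}.
Hypothesis (i) is the concentration inequality.
It remains to check (ii) and (iii).

If $V=0$, then $L_n-I_n=\log w_\nu(1,\Theta)\in[\log\Theta,0]$ is independent of $I_n$.
Hypothesis (ii) follows from Lemmas~\ref{lem:sums} and~\ref{lem:llt}, applied to the i.i.d.\ sum $\iota_n-nH$.
The two probabilities in (iii) are at most $\E[e^{t-I_n}\one{I_n>s}]$ and $\E[e^{I_n-t}\one{I_n\le s}]$, so (iii) follows from (i) and \eqref{eq:geom}.

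Let $V>0$, so that $L_n-I_n=\log k_n(\boldsymbol Y,\Sigma_n,\Theta)$.
The first bound in (iii) is \eqref{eq:low} with $u=t_n+s$ and $k=e^{t_n+t}/\sqrt n$.
By \eqref{eq:up}, on $\mathcal G_n$ the event $L_n>t$ forces $\Theta<Ce^{I_n-t}$.
Hence
\begin{equation}\label{eq:iii}
\Pp\{I_n\le s,\,L_n>t\}\le C\,\E[e^{I_n-t}\one{I_n\le s}]+\Pp\{\boldsymbol Y\notin\mathcal G_n\},
\end{equation}
and the second bound follows from (i) and \eqref{eq:geom}.

For (ii), let $\xi_n=\Sigma_n/\sqrt{nV}$.
The correlation coefficient of $\iota$ and $Z$ is $\sqrt{V/U}$.
Thus $(I_n/\sqrt n,\xi_n)$ converges in law to a Gaussian pair $(I,\xi')$, where $I$ has density $f$ at $0$ and $P_{\xi'|I=0}=P_\xi$.
Let $\psi(s,r)=\E e^{\ii s\iota+\ii rZ}$.
Near the origin,
\begin{equation}
|\psi(s,r)|^2=1-\Var(s\iota+rZ)+\oo(s^2+r^2)\le\exp(-Us^2/4+2Vr^2).
\end{equation}
For $\delta>0$ and $s_0$ admissible for $\ell$, continuity gives $|\psi(s,r)|\le1-c$ for $\delta\le|s|\le s_0$ and small $r$.
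Taking $r=\lambda/\sqrt{nV}$ verifies the hypothesis of Lemma~\ref{lem:llt}.
Since $\Theta$ is independent of $(I_n,\xi_n)$, we conclude that (ii) holds with $L_n-I_n$ replaced by $\tilde D_n=\log(R_\nu(\Theta)\varphi(\xi_n)/\sqrt V)$.
For $A,A',\eta>0$, conditioning on $(\boldsymbol Y,\Theta)$ and using \eqref{eq:conc} gives
\begin{align}
\sqrt n\,\Pp\{|I_n|\le A,\ |L_n-I_n-\tilde D_n|>\eta\}
&\le\sqrt n\,\Pp\{|I_n|\le A,\ |\xi_n|>A'\}+\sqrt n\,\Pp\{\boldsymbol Y\notin\mathcal G_n\}\notag\\
&\quad+C(A+1)\,\Pp\{e_n(\boldsymbol Y,\Theta)>\eta\}.
\end{align}
The second term on the right tends to $0$, and so does the third, by \eqref{eq:unif}.
By Lemma~\ref{lem:llt}, the upper limit of the first term tends to $0$ as $A'\to\infty$.
So the left side tends to $0$, and (ii) follows.
\hfill\IEEEQED

\subsection{Proof of Lemma~\ref{lem:max}}

Apply \eqref{eq:rep}--\eqref{eq:unif} to the tilted source, which has the same $d$ and $R_\nu$.
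Fix $\by$ for which Lemma~\ref{lem:sums} and \eqref{eq:unif} hold and which lies in $\mathcal G_n$ for large $n$.
Under $\Pp_{\by}$, apply Lemma~\ref{lem:transfer} with span $d$ and
\begin{equation}
I_n=\Sigma_n-r_n,\qquad L_n=\log K_{\nu,n}-h_n-r_n+\tfrac12\log n,\qquad f=\frac{\varphi(z)}{\sqrt{V^*}},\qquad D=\log(fR_\nu(\Theta)).
\end{equation}
Hypothesis (i) is \eqref{eq:conc}, and (iii) follows from \eqref{eq:low} and \eqref{eq:up} as in \eqref{eq:iii}.
By Lemmas~\ref{lem:sums} and~\ref{lem:llt}, $r_n/\sqrt{nV^*}\to z$ and $\sqrt n\,P_{I_n}$ converges locally to $f\m_d$.
By \eqref{eq:unif}, for each value $\theta$ of $\Theta$, the difference $L_n-I_n$ tends to $\log(fR_\nu(\theta))$ uniformly on $\{|I_n|\le A\}$.
Integrating over $\theta$ gives (ii).
The lemma now follows from \eqref{eq:transfer}, because $\bar r_n=r_n+x_n$, $r_n\in a_n+\Lat_d$, and $h_n\ge n_0h(y_0)\ge cn$ for large $n$.
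\hfill\IEEEQED

\section{Proof of Lemma~\ref{lem:ui}}\label{app:ui}

In this appendix, constants do not depend on $\by$.
For $\alpha<\infty$, \eqref{eq:geom} and \eqref{eq:conc} give
\begin{equation}
\|Q_{\by}\|_\alpha^\alpha=\E_{\by}\big[e^{(1-\alpha)(h_n+\Sigma_n)}\one{\rho\Sigma_n\le\rho r_n}\big]\le C(1+n_0)^{-1/2}e^{(1-\alpha)(h_n+r_n)}.
\end{equation}
For $\alpha=\infty$, we have $\|Q_{\by}\|_\infty\le e^{-h_n-r_n}$.
In both cases
\begin{equation}\label{eq:Wbar}
\overline W_n\le C\Big(\frac n{1+n_0}\Big)^{(1+\rho)/2}\exp\big(|\rho|\,|r_n-z\sqrt{nV^*}|\big).
\end{equation}
Since $n_0$ is binomial, every moment of $n/(1+n_0)$ is bounded in $n$.
By H\"older's inequality, it suffices to bound the exponential moments of $|r_n-z\sqrt{nV^*}|$.

Chebyshev's inequality gives $|r_n|\le CB_n$.
If $B_n^2<nV^*/2$, it follows that $|r_n-z\sqrt{nV^*}|\le C\sqrt n\le C|B_n-\sqrt{nV^*}|$.
Otherwise, let $\Delta_n=\sum_i\E_{\by}\min\{|Z_i/B_n|^2,|Z_i/B_n|^3\}$.
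Then $|r_n-zB_n|\le CB_n\Delta_n$.
This follows from the Berry--Esseen inequality when $\Delta_n$ is below a constant depending on $\beta$, and from $|r_n|\le CB_n$ when it is not.
The $i$-th term of $B_n\Delta_n$ is at most $v(y_i)/B_n\le\sqrt{v(y_i)}$, and hence it is at most $C\zeta_n(y_i)$, where
\begin{equation}
\zeta_n(y)\coloneqq\min\Big\{\sqrt{v(y)},\ \E\big[\min\{Z^2/\sqrt n,\,|Z|^3/n\}\ \big|\ Y=y\big]\Big\}.
\end{equation}
Write $v_i=v(y_i)$ and split $B_n^2$ according to whether $v_i\le n$.
We conclude that, for every $\by$,
\begin{align}
|r_n-z\sqrt{nV^*}|&\le C|B_n-\sqrt{nV^*}|+C\sum_i\zeta_n(y_i)\notag\\
&\le C\left|\sum_i\frac{v_i\one{v_i\le n}}{\sqrt n}-\sqrt n\,V^*\right|+C\sum_i\sqrt{v_i}\,\one{v_i>n}+C\sum_i\zeta_n(y_i).\label{eq:split}
\end{align}

Suppose that a function $u_n$ on $\mathcal Y$ satisfies $|u_n|\le\min\{v/\sqrt n,\sqrt v\}$.
By $e^x\le1+x+x^2e^{|x|}$, for each $\lambda>0$,
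\begin{equation}
\log\E^*\exp\Big(\lambda\sum_{i=1}^nu_n(Y_i)\Big)\le\lambda n\,\E^*u_n(Y)+\lambda^2\,\E^*\big[v(Y)^2e^{\lambda\sqrt{v(Y)}}\big],
\end{equation}
and the last term is finite by \eqref{eq:tail}.
This applies to each sum in \eqref{eq:split}:
\begin{itemize}
\item for $u_n=\pm v\one{v\le n}/\sqrt n$, we have $n\,\E^*u_n=\pm\sqrt n\,V^*+\oo(1)$;
\item for $u_n=\sqrt v\,\one{v>n}$, we have $n\,\E^*u_n\le\E^*v(Y)^{3/2}<\infty$;
\item for $u_n=\zeta_n$, we have $n\,\E^*u_n\le\E^*\min\{\sqrt n\,Z^2,|Z|^3\}$, which is $\oo(\sqrt n)$ by dominated convergence, and is bounded if $\E^*|Z|^3<\infty$.
\end{itemize}
Both assertions follow from \eqref{eq:Wbar}, \eqref{eq:split}, and H\"older's inequality.
\hfill\IEEEQED

\end{document}
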